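\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,url}

\title{Short proofs of the characterizations of injective types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Lift}{\mathcal{L}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\fst}{\operatorname{pr}_1}
\newcommand{\lift}{\operatorname{lift}}
\newcommand{\ctr}{\operatorname{center}}
\newcommand{\issingleton}{\operatorname{isSingleton}}
\newcommand{\isequiv}{\operatorname{isEquiv}}
\newcommand{\eqdef}{\overset{\text{def}}{=}}
\newcommand{\trunc}[1]{\left\|#1\right\|}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
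\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
  We give short proofs of Escard\'o's results on injective types in
  univalent mathematics. (1)~Under resizing, a type is injective if
  and only if it is algebraically injective in an unspecified way.
  (2)~A type is algebraically injective if and only if it is a retract
  of a power of its universe, and similarly for sets and powersets,
  and for $(n+1)$-types and powers of the universe of $n$-types.
  (3)~A type is algebraically injective if and only if it is a retract
  of an algebra of the partial-map classifier. The known proofs show
  that the identity type former and the unit of the partial-map
  classifier are embeddings, and they rely on the monad laws. We need
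  none of these facts. A single cycle of implications gives (2)
  and~(3), without resizing, and a single extension along a projection
  gives~(1). A further argument shows that set quotients can replace
  resizing in~(1).
\end{abstract}

\section{Introduction}

We give a short, self-contained proof of the main results of
Escard\'o's paper on injective types~\cite{escardo}. They concern the
types $D$ for which every map $f$ into $D$ extends along every
embedding~$j$:
\[
\begin{tikzcd}
  X \arrow[rr, hook, "j"] \arrow[dr, "f"'] & & Y \arrow[dl, dotted, "g"] \\
  & D. &
\end{tikzcd}
\]
Such a type is called injective if $g$ is only asked to exist, and
algebraically injective if $g$ is given as a function of $j$ and~$f$.
With $D$, $X$ and $Y$ in a universe $\U$, the results are as follows.
All of them are proved in~\cite{escardo} under resizing axioms, and we
indicate their numbers there.
\begin{enumerate}[(1)]
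\item If the type of propositions of $\U$ has a copy in $\U$, then the
  injectivity of $D$ is equivalent to the truncation of its algebraic
  injectivity (Theorem~54).
\item The type $D$ is algebraically injective if and only if it is a
  retract of $A \to \U$ for some given $A : \U$ (Theorem~30).
  \begin{enumerate}[(a)]
  \item For a set $D$, we can replace $A \to \U$ by the powerset
    of~$A$ (Corollary~33).
  \item For an $(n+1)$-type $D$, we can replace it by the type of
    families of $n$-types over~$A$ (Theorem~32).
  \end{enumerate}
  Moreover, under propositional resizing, $\U$ is an embedded retract
  of every larger universe (Theorem~29).
\item The type $D$ is algebraically injective if and only if it is a
  retract of a monad algebra of the partial-map classifier $\Lift$
  (Theorem~51).
\end{enumerate}

The method of~\cite{escardo} is to embed $D$ into a type known to be
injective and to extend the identity of $D$ along the embedding. Most
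of the work goes into the embeddings and their codomains. For~(2), one
shows that $\Id : D \to (D \to \U)$ is an embedding, using the Yoneda
lemma and univalence, and (2a) and~(2b) need in addition that
embeddings are stable under exponentiation and cancellation. For (1)
and~(3), one characterizes the identity types of $\Lift D$, and deduces
that the unit $\eta : D \to \Lift D$ is an embedding and that the monad
laws hold. The closest later work is that of de Jong and
Escard\'o~\cite[Section~3]{examples}, who remove resizing from~(3).
They keep these ingredients and add a proof that the fibers of $\eta$
are small.

We dispense with all of these ingredients. As in~\cite{escardo}, we
start from the fact that algebraic injectivity lets us complete any
partial element of $D$ to a total one. We then make three
observations.
\begin{enumerate}[(i)]
\item A family $B : D \to \U$ describes a partial element of $D$, which
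  is defined when $\Sigma B$ is a singleton and is then read off from
  the center. The family $\Id\,d$ describes~$d$. So completion gives a
  left inverse of $\Id$, and the question of whether $\Id$ is an
  embedding never comes up.
\item The type $D \to \U$ is itself a monad algebra, by currying. So
  (3) lies on the same cycle of implications as~(2), and we need no
  free algebra.
\item A family of completion problems is one extension problem, along
  the projection out of a subtype. An unspecified solution of it
  solves all of them at once, which gives~(1).
\end{enumerate}
The three characterizations are proved in
Sections~\ref{sec:flabby}--\ref{sec:truncation}. The only maps shown
to be embeddings there are subtype projections and maps from a
proposition to~$\One$, and no extension problem leaves the
universe~$\U$. Section~\ref{sec:levels} derives the statements that
involve several universes. Section~\ref{sec:quotients}, on which
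nothing else depends, proves~(1) from set quotients instead of
resizing. As far as we know, this last result is new.

\paragraph{Acknowledgements of earlier ideas.}
Algebraic flabbiness, the conversions of Lemmas~\ref{flabby}
and~\ref{levels}, closure under retracts, the algebra structure $\Pi$
on a universe, and the way the retraction of universes is obtained are
all from~\cite{escardo}. We prove what we use. In topos theory, the
flabbiness of algebras goes back to Kock~\cite{kock}, and
Blechschmidt~\cite{blechschmidt} tests flabbiness on a generic partial
element, in the spirit of~(iii).
Rijke~\cite[Proposition~3.1.5]{rijke} proves that $\Id$ is an embedding
by identifying its fiber over $B$ with the proposition used in~(i).
Combined with~\cite[Section~3.1]{examples}, this already removes
resizing from~(2), and we recall an argument of this kind from the
TypeTopology library~\cite{typetopology}. So we claim no novelty for
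the absence of resizing in (2) and~(3). The point of~(i) is that the
fiber need not be computed.

\section{Underlying type theory}

\subsection{Assumptions}

We use the system of~\cite{escardo}: intensional Martin-L\"of type
theory with univalent universes $\U,\V,\W$, closed under propositional
truncation $\trunc{-}$. Universes have successors $\U^+$ and joins
$\U \sqcup \V$, and are not assumed to be cumulative. Function and
propositional extensionality follow from univalence.

We fix a universe $\U$ and write $\Omega : \U^+$ for the type of
propositions in~$\U$. A \emph{copy} of a type is a type equivalent to
it. Two axioms are assumed only where they are named.
\begin{enumerate}
\item \emph{Propositional resizing}: every proposition has a copy in
  every universe.
\item \emph{$\Omega$-resizing}: the type $\Omega$ has a copy in~$\U$.
\end{enumerate}

\subsection{Terminology and standard facts}

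A \emph{designated}, or \emph{given}, element of $X$ is an element of
$X$, and an \emph{unspecified} one is an element of $\trunc{X}$. The
phrases ``if and only if'' and ``logically equivalent'' mean that we
have constructions in both directions. A map $j : X \to Y$ is an
\emph{embedding} if its fibers
$j^{-1}(y) \eqdef \Sigma(x:X),\, j\,x = y$ are propositions. A type $D$
is a \emph{retract} of $Y$ if we are given $s : D \to Y$ and
$r : Y \to D$ with a pointwise identification $r \circ s \sim \id$. We
write
\[
  \issingleton X \eqdef \Sigma(c:X)\,\Pi(x:X),\, x = c,
\]
and $\ctr : \issingleton X \to X$ for the first projection.

Besides the elementary properties of identifications and equivalences,
we use the following facts from the HoTT book~\cite{hottbook}.
\begin{enumerate}
\item The type $\issingleton X$ is a proposition, and
  $\Sigma(x:X),\, a = x$ is a singleton with center $(a,\refl_a)$
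  (Lemmas 3.11.4 and~3.11.8).
\item The fiber of $\fst : \Sigma B \to Y$ over $y$ is equivalent to
  $B\,y$ (Lemma~4.8.1). So $\fst$ is an embedding if $B$ is a family of
  propositions.
\item For $n \ge -2$, the $n$-types are closed under retracts and
  products, being an $n$-type is a proposition, and the type
  $\U^{\le n}$ of $n$-types in $\U$ is an $(n+1)$-type (Theorems 7.1.4
  and 7.1.9--7.1.11).
\end{enumerate}

\section{Algebraic flabbiness and partial elements} \label{sec:flabby}

\begin{definition}
  A type $D$ is \emph{algebraically $\V,\W$-injective} if for all
  $X : \V$ and $Y : \W$, every embedding $j : X \to Y$ and every
  $f : X \to D$, we are given $g : Y \to D$ with $g \circ j \sim f$. It
  is \emph{$\V,\W$-injective} if in each case there is an unspecified
  such~$g$. When the universes are omitted, both are~$\U$.
\end{definition}

The type of \emph{partial elements} of $D$, and its unit
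$\eta : D \to \Lift D$, are
\[
  \Lift D \eqdef \Sigma(P:\Omega),\, (P \to D),
  \qquad\qquad
  \eta\,d \eqdef (\One,\, p \mapsto d).
\]

\begin{definition}
  A type $D$ is \emph{algebraically flabby} if we are given a map
  $\alpha : \Lift D \to D$ and identifications
  \begin{equation} \label{completion} \tag{$*$}
    \alpha(P,\phi) = \phi\,p
    \qquad \text{for all $(P,\phi) : \Lift D$ and $p : P$.}
  \end{equation}
\end{definition}

\begin{lemma} \label{flabby}
  For a type $D$ in any universe, the following are logically
  equivalent.
  \begin{enumerate}[\upshape(a)]
  \item $D$ is algebraically injective.
  \item $D$ is algebraically flabby.
  \item We are given $\alpha : \Lift D \to D$ with
    $\alpha \circ \eta \sim \id$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a)$\Rightarrow$(b): Let $\alpha(P,\phi)$ be the value of the
  extension of $\phi$ along the embedding $P \to \One$.

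  (b)$\Rightarrow$(a): Let
  $g\,y \eqdef \alpha(j^{-1}(y),\, f \circ \fst)$. Then
  $g(j\,x) = f\,x$ by~\eqref{completion} at the point
  $(x,\refl_{j\,x})$.

  (b)$\Rightarrow$(c): Take $P$ to be $\One$ in~\eqref{completion}.

  (c)$\Rightarrow$(b): Condition~\eqref{completion} holds for the
  proposition $\One$, as every map $\One \to D$ is constant. Given any
  $P$ with a point $p : P$, we have $\One = P$ in $\Omega$ by
  propositional extensionality, and we transport the condition along
  this identification.
\end{proof}

\section{The algebra structure of powers of universes}

\begin{definition}
  A \emph{monad algebra} of $\Lift$ is a type $M$ with a map
  $\alpha : \Lift M \to M$ that satisfies the unit law
  $\alpha \circ \eta \sim \id$ and the associativity law
  \[
    \alpha\bigl(\Sigma Q,\ (p,q) \mapsto \phi\,p\,q\bigr)
    = \alpha\bigl(P,\ p \mapsto \alpha(Q\,p,\, \phi\,p)\bigr)
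  \]
  for all $P : \Omega$, $Q : P \to \Omega$ and
  $\phi : \Pi(p:P),\, Q\,p \to M$.
\end{definition}
\noindent The second law is the usual equation
$\alpha \circ \mu \sim \alpha \circ \Lift\alpha$, with the
multiplication $\mu$ written out. As in~\cite{escardo}, no higher
coherence is required.

\begin{lemma} \label{retract}
  A retract $D$ of a monad algebra $(M,\alpha)$ is algebraically
  injective, whatever the universes of $D$ and~$M$.
\end{lemma}
\begin{proof}
  With $s$ the section and $r$ the retraction, the map
  $(P,\phi) \mapsto r(\alpha(P,\, s \circ \phi))$ sends $\eta\,d$ to
  $r(\alpha(\eta(s\,d))) = r(s\,d) = d$. So Lemma~\ref{flabby} applies.
\end{proof}

Let $\Sub$ be $\U$, or $\U^{\le n}$, or more generally any subtype of
$\U$ closed under products indexed by propositions in~$\U$. We leave
the inclusion $\Sub \to \U$ implicit.

\begin{lemma} \label{power}
  For every type $A$, the power $A \to \Sub$ is a monad algebra.
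\end{lemma}
\begin{proof}
  Let $\alpha(P,\phi)\,a \eqdef \Pi(p:P),\, \phi\,p\,a$. By univalence
  and function extensionality, pointwise equivalent elements of
  $A \to \Sub$ are equal. So the unit law at $B : A \to \Sub$ follows
  from $(\One \to B\,a) \simeq B\,a$, and the associativity law follows
  from currying:
  \[
    \bigl(\Pi((p,q) : \Sigma Q),\, \phi\,p\,q\,a\bigr)
    \simeq
    \bigl(\Pi(p:P)\,\Pi(q:Q\,p),\, \phi\,p\,q\,a\bigr). \qedhere
  \]
\end{proof}

\section{Algebraically injective types as retracts}

One construction now closes the cycle.

\begin{theorem}[Characterizations of algebraic injectivity]
  \label{cycle}
  Let $D : \U$ be a type whose identity types lie in~$\Sub$. The
  following are logically equivalent.
  \begin{enumerate}[\upshape(a)]
  \item $D$ is algebraically injective.
  \item $D$ is a retract of $A \to \Sub$ for some given $A : \U$.
  \item $D$ is a retract of a given monad algebra of $\Lift$.
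  \end{enumerate}
\end{theorem}
\begin{proof}
  (a)$\Rightarrow$(b): Take $A \eqdef D$, and let $\alpha$ be the
  flabbiness map given by Lemma~\ref{flabby}. Define
  $s : D \to (D \to \Sub)$ and $r : (D \to \Sub) \to D$ by
  \begin{align*}
    s\,d & \eqdef x \mapsto (d = x), \\
    r\,B & \eqdef
      \alpha\bigl(\issingleton(\Sigma B),\ w \mapsto \fst(\ctr w)\bigr).
  \end{align*}
  The second definition is well typed because $\Sigma B : \U$, so that
  $\issingleton(\Sigma B)$ is a proposition in~$\U$. For $B = s\,d$
  this proposition has a point $w$ with center $(d,\refl_d)$. Hence
  \eqref{completion} gives $r(s\,d) = \fst(d,\refl_d) = d$.

  (b)$\Rightarrow$(c) is Lemma~\ref{power}, and (c)$\Rightarrow$(a) is
  Lemma~\ref{retract}.
\end{proof}

\noindent For $\Sub = \U$ the hypothesis on $D$ is vacuous, and we get
the characterizations (2) and~(3) of the introduction. The following
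gives (2a) and~(2b).

\begin{corollary}
  Let $n \ge -2$. A type $D : \U$ is an algebraically injective
  $(n+1)$-type if and only if it is a retract of $A \to \U^{\le n}$ for
  some given $A : \U$. In particular, it is an algebraically injective
  set if and only if it is a retract of a powerset $A \to \Omega$ with
  $A : \U$.
\end{corollary}
\begin{proof}
  Either condition makes $D$ an $(n+1)$-type, the second because
  $\U^{\le n}$ is one and these are closed under products and retracts.
  So the identity types of $D$ are $n$-types, and Theorem~\ref{cycle}
  applies with $\Sub = \U^{\le n}$. Sets are the case $n = -1$.
\end{proof}

\begin{remark}
  The introduction of~\cite{escardo} also words~(3) without retracts.
  What is proved there in that form (Lemma~48) concerns the algebras of
  the pointed functor $(\Lift,\eta)$, and this is our
  Lemma~\ref{flabby}(c). The same condition exhibits an algebraically
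  injective $D$ of any size as a retract of $\Lift D$. Granted the
  monad laws, which make $\Lift D$ an algebra, we thus also recover the
  extension of~(3) to large types in~\cite{examples}, with no analysis
  of the fibers of~$\eta$.
\end{remark}

\section{Injectivity as truncated algebraic injectivity}
\label{sec:truncation}

Let $D : \U$. For $P : \Omega$, the type of ways to complete the
partial elements of $D$ with domain $P$ is
\[
  E\,P \eqdef \Pi(\phi : P \to D)\,\Sigma(d:D)\,\Pi(p:P),\, d = \phi\,p.
\]
Thus an element of $\Pi(P:\Omega),\, E\,P$ makes $D$ algebraically
flabby.

\begin{lemma} \label{family}
  If $D : \U$ is injective, then $\trunc{\Pi(i:I),\, E(P\,i)}$ holds
  for every $I : \U$ and $P : I \to \Omega$.
\end{lemma}
\begin{proof}
  The types
  \[
    Y \eqdef \Sigma(i:I),\, (P\,i \to D),
    \qquad\qquad
    X \eqdef \Sigma((i,\phi):Y),\, P\,i
  \]
  are in $\U$, and $\fst : X \to Y$ is an embedding. So the map
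  $f((i,\phi),p) \eqdef \phi\,p$ has an unspecified extension along it.
  Such an extension is a map $g : Y \to D$ with $g(i,\phi) = \phi\,p$
  for all $i$, $\phi$ and $p : P\,i$, which is what we need.
\end{proof}

\begin{theorem}[Characterization of injectivity] \label{truncation}
  Assume $\Omega$-resizing. For every $D : \U$,
  \[
    (D \text{ is injective}) \simeq
    \trunc{D \text{ is algebraically injective}}.
  \]
\end{theorem}
\begin{proof}
  Both sides are propositions, the left one being a product of
  truncations. The right implies the left because a designated
  extension gives an unspecified one. Conversely, apply
  Lemma~\ref{family} to an equivalence $P : I \to \Omega$ with
  $I : \U$. Reindexing along it gives $\trunc{\Pi(Q:\Omega),\, E\,Q}$,
  and we apply Lemma~\ref{flabby} under the truncation.
\end{proof}

\noindent This is~(1). Its proof uses univalence only through function
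extensionality, and the same is true of the implication
(a)$\Rightarrow$(b) of Theorem~\ref{cycle}.

\section{Universe levels with propositional resizing} \label{sec:levels}

We now turn to the statements that mention more than one universe.

\begin{lemma} \label{levels}
  Assume propositional resizing, and let $\V$ and $\W$ be universes. A
  type $D$ in any universe is algebraically $\V,\W$-injective if and
  only if it is algebraically flabby.
\end{lemma}
\begin{proof}
  $(\Rightarrow)$: Given $(P,\phi) : \Lift D$, take a copy
  $e : P' \simeq P$ in $\V$ and extend $\phi \circ e$ along
  $P' \to \One_\W$. The value $d$ of the extension satisfies
  $d = \phi(e(e^{-1}p)) = \phi\,p$ for all $p : P$.

  $(\Leftarrow)$: Given $j$ and $f$, take copies
  $e_y : P_y \simeq j^{-1}(y)$ in $\U$ and let
  $g\,y \eqdef \alpha(P_y,\, f \circ \fst \circ e_y)$. Then
  $g(j\,x) = f\,x$ by~\eqref{completion} at the point
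  $e_{j\,x}^{-1}(x,\refl_{j\,x})$.
\end{proof}

\begin{theorem}
  Assume propositional resizing. The map $\lift : \U \to \U \sqcup \V$
  defined by $\lift X \eqdef X + \Zero_\V$ is an embedding and has a
  left inverse.
\end{theorem}
\begin{proof}
  To show that the fiber over $Z$ is a proposition, we may assume that
  it has a point, and hence that $Z \simeq X_0$ with $X_0 : \U$. For
  every $X : \U$, univalence and $\lift X \simeq X$ give
  \[
    (\lift X = Z) \simeq (\lift X \simeq Z) \simeq (X_0 \simeq X)
    \simeq (X_0 = X).
  \]
  Summing over $X$, we see that the fiber is a singleton. So $\lift$ is
  an embedding. The universe $\U$ is a retract of $\One \to \U$, and so
  it is algebraically flabby by Lemmas \ref{power}, \ref{retract}
  and~\ref{flabby}. By Lemma~\ref{levels}, its identity map extends
  along~$\lift$.
\end{proof}

There are two variants of~(1) in~\cite{escardo}. The first
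(Theorem~55) says that, under both resizing axioms, an injective
$D : \U$ is $\V,\W$-injective for all $\V$ and~$\W$. It is immediate
from Theorem~\ref{truncation} and Lemma~\ref{levels}. The second
(Proposition~42) is the following.

\begin{proposition}
  Assume propositional resizing. The $\U,\U^+$-injectivity of $D : \U$
  is equivalent to the truncation of its algebraic
  $\U,\U^+$-injectivity.
\end{proposition}
\begin{proof}
  Only the forward direction needs an argument. Form $X$, $Y$ and $f$
  as in Lemma~\ref{family}, with $I = \Omega$ and $P = \id$, so that
  $Y : \U^+$. By propositional extensionality, $\Sigma(Q:\Omega),\, Q$
  is a singleton with center at $\One$, and so reordering the
  components of $X$ gives an equivalence $e : (\One \to D) \to X$. As
  $\One \to D$ is in $\U$, the map $f \circ e$ has an unspecified
  extension along $\fst \circ e$, which is also an extension of $f$
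  along~$\fst$. Hence $\trunc{\Pi(Q:\Omega),\, E\,Q}$, and
  Lemma~\ref{levels} applies under the truncation.
\end{proof}

\section{Injectivity with set quotients in place of resizing}
\label{sec:quotients}

The proof of Theorem~\ref{truncation} applies Lemma~\ref{family} to the
family of all propositions. We conclude by showing that a smaller
family is enough.

We say that $\U$ \emph{has set quotients} if for every $X : \U$ and
every $\Omega$-valued equivalence relation $\approx$ on $X$ we are given
a set $X/{\approx}$ in $\U$ and a surjection
$[-] : X \to X/{\approx}$ that identifies related points, through which
every $\approx$-invariant map to a set, in any universe, factors. This
holds in the type theory of~\cite{hottbook}, by higher inductive types.
It also follows from $\Omega$-resizing~\cite[Section~3]{small}, so that
the following generalizes Theorem~\ref{truncation}.

\begin{theorem}[Characterization of injectivity without resizing]
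  If $\U$ has set quotients, then for every $D : \U$,
  \[
    (D \text{ is injective}) \simeq
    \trunc{D \text{ is algebraically injective}}.
  \]
\end{theorem}
\begin{proof}
  Again only the forward direction needs an argument, so let $D$ be
  injective. Write $\isequiv h$ for the proposition that $h$ is an
  equivalence. Let $I : \U$ be the quotient of $D \to D$ by the relation
  that holds between $h$ and $h'$ when $\isequiv h$ and $\isequiv h'$
  are logically equivalent. By propositional extensionality we get
  $P : I \to \Omega$ with $P[h] = \isequiv h$. This map is
  left-cancellable, as we can check on representatives because $I$ is a
  set. Since $\Omega$ is a set too, the fibers of $P$ are propositions.

  For $Q : \Omega$, let $c : D \to (Q \to D)$ send a point to the
  constant map at that point, and let $Q^* \eqdef \isequiv c$. We make
  two constructions.
  \begin{enumerate}
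  \item \emph{A designated $i : I$ with $P\,i = Q^*$.} Because
    $P^{-1}(Q^*)$ is a proposition, Lemma~\ref{family} for the
    one-member family $Q$ lets us assume an element of $E\,Q$. It gives
    a map $t$ with $c \circ t \sim \id$. If $c$ is an equivalence, then
    so are $t$ and $t \circ c$. If $t \circ c$ is an equivalence, then
    $c$ has a left inverse as well as a right inverse, and so is an
    equivalence. Hence $P[t \circ c] = Q^*$.

  \item \emph{A map $E\,Q^* \to E\,Q$.} Let $\phi : Q \to D$. Each
    $w : Q^*$ gives a point $\psi\,w : D$ with $c(\psi\,w) = \phi$.
    Complete $\psi : Q^* \to D$ to a point $d : D$. Given $q : Q$,
    evaluation at $q$ is an inverse of $c$, so that we have $w : Q^*$,
    and then $d = \psi\,w = c(\psi\,w)\,q = \phi\,q$.
  \end{enumerate}
  Together they give a map
  $(\Pi(i:I),\, E(P\,i)) \to \Pi(Q:\Omega),\, E\,Q$. Its domain has an
  unspecified element by Lemma~\ref{family}, and Lemma~\ref{flabby}
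  applied under the truncation completes the proof.
\end{proof}

\end{document}
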